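\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\barPhi}{\overline{\Phi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{The worst-case false discovery rate of one-sided p-values\\ under Gaussian dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case false discovery rate (FDR) of the
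Benjamini--Hochberg procedure for $K$ one-sided p-values with Gaussian
dependence and monotone alternative margins. At nominal level $q$, it equals
$\{1+o(1)\}q\log N$ as $N=\min(K,1/q)\to\infty$, whatever the relative sizes
of $K$ and $1/q$. For $K\le1/q$, Gaussian dependence is therefore
asymptotically as harmful as arbitrary dependence. Under the global null, in
contrast, the rejection probability is at most $q+O(q^{11/10})$, uniformly
over all dimensions and correlation matrices. This replaces the known
dimension-free bound $2eq$ by one with the optimal leading constant. We also
show that the global null fails to be least favorable in every dimension
$K\ge7$, at all levels below a common threshold. This settles dimension seven,
one of the four cases left open by Lyu and Wang.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The Benjamini--Hochberg (BH) procedure \citep{BH1995} at nominal level $q$
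rejects the $R$ smallest of $K$ p-values, where $R$ is the largest $r$ for
which the $r$th smallest p-value is at most $rq/K$. Its false discovery rate
(FDR) is at most $q$ under independence or positive regression dependence, and
at most $qH_K$ under any dependence, where $H_K=\sum_{j=1}^K1/j$
\citep{BY2001}. The harmonic factor cannot be improved without further
assumptions \citep{GuoRao2008}. This paper determines how much of it remains
when the dependence is Gaussian.

We work in the model of \citet{LyuWang2026}. Each p-value is a nondecreasing
function of one coordinate of a Gaussian vector with an arbitrary correlation
matrix. The true-null p-values are uniform, and the other margins are
unrestricted. Let $f_K(q)$ be the supremum of the FDR in this model, and let
$s_K(q)$ be the supremum under the global null, where the FDR is the size of
the test of \citet{Simes1986}. Lyu and Wang prove that $f_K(q)=s_K(q)$ for
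$K\le3$, and that $f_8(q)>s_8(q)$ for small $q$. They leave dimensions four
through seven open. For correlation matrices of rank one and $q<1/2$, they
show that the FDR first exceeds $q$ in dimension eight, and that the supremum
of $\FDR/q$ over all dimensions is $1.134\ldots$.

We remove the rank restriction. Theorem~\ref{thm:main} gives an absolute
constant $C$ such that, for every $K\ge1$ and $0<q<1$,
\[
 \log N-C(\log N)^{3/4}\le\frac{f_K(q)}q\le\log N+C,
 \qquad N=\min(K,1/q).
\]
In particular, $f_K(q)/(qH_K)\to1$ as $K\to\infty$ with $K\le1/q$. In this
range, the Gaussian assumption gives no first-order improvement on the
Benjamini--Yekutieli correction. Over all dimensions, the worst case is
asymptotic to $q\log(1/q)$. Proposition~\ref{prop:blocks} shows that this rate
is already reached by Gaussian test statistics whose variances under the
alternative may differ from one.

The upper bound rests on a result for the global null.
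Theorem~\ref{thm:simes} states that
\[
 q\le s_K(q)\le q+Cq^{11/10}\qquad\text{for every }K\ge1\text{ and }0<q<1.
\]
The Simes test is thus valid to first order at small levels, uniformly over
all Gaussian vectors in all dimensions. The same holds for two-sided tests
(Corollary~\ref{cor:two-sided}). It follows that the global null understates
the worst-case FDR by a factor asymptotic to $\log N$.

We also lower the dimension in which the two suprema are known to differ.
Proposition~\ref{prop:seven} constructs five true nulls and two alternatives
with $\liminf_{q\downarrow0}\FDR/q>1$. Theorem~\ref{thm:separation} then gives
$\delta>0$ and $q_0>0$ such that
\[
 f_K(q)\ge(1+\delta)s_K(q)\qquad\text{for all }K\ge7\text{ and }0<q\le q_0.
\]

The closest earlier bounds are those of \citet{Lei2026} and \citet{Wei2026}.
After the counterexample of \citet{Dobriban2026} for two-sided tests, Lei
constructed one-sided Gaussian mean tests with FDR asymptotic to
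$q\sqrt{\log(1/q)/\pi}$. Wei proved that $s_K(q)\le2eq$, with $eq$ for
two-sided tests, and deduced an FDR bound asymptotic to $2eq\log(1/q)$. For
$\sup_Kf_K(q)$, we raise the order of the first bound and remove the factor
$2e$ from the second. Wei's maximal inequality is an essential ingredient of
our proof. Lei conjectures that $q\sqrt{\log(1/q)/\pi}$ is the worst case for
mean shifts with unit variances, and Wei confirms this for models with a fixed
number of factors. Our alternatives are more general, so we do not decide that
conjecture.

Earlier Simes bounds with leading constant one fix the matrix
\citep{ChiRamdasWang2025}, fix the dimension, or restrict the correlations
\citep{LyuWang2026,Zhang2026}. Logarithmic FDR inflation is known for
independent true nulls when the alternatives may be arbitrary functions of
them \citep{Su2018,ChiRamdasWang2025,Wei2026}. In those examples, the
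alternatives observe the ordered true-null p-values. Here each alternative
sees only one Gaussian coordinate, and the difficulty is to make BH itself
combine this information. We use a device from the eight-dimensional example
of \citet{LyuWang2026}, in which one alternative makes another rejectable.

Section~\ref{sec:model} sets out the model and the main bound.
Section~\ref{sec:global} treats the global null, and Section~\ref{sec:mixed}
gives the mixed-null constructions. Section~\ref{sec:seven} proves the
separation from dimension seven onward. The proof of the Simes bound is longer
and is given in the appendix.

\section{Model and extremal quantities}\label{sec:model}

\subsection{Gaussian model and notation}

Fix $K\ge1$ and $q\in(0,1)$, and put $h=q/K$. We say that rank $r$ is
\emph{crossed} if at least $r$ p-values are at most $rh$. The rejection count
$R$ is the largest crossed rank, or zero if there is none. If $R\ge1$, exactly
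$R$ p-values are at most $Rh$, and BH rejects these. With $V$ the number of
rejected true nulls,
\[
 \FDP=\frac V{R\vee1},\qquad \FDR=\EE[\FDP].
\]

Write $\Phi$ and $\phi$ for the standard normal distribution function and
density, and $\barPhi=1-\Phi$. Let $X\sim N(0,\Sigma)$ for a possibly singular
correlation matrix $\Sigma=(\rho_{ij})$. The p-value of a true null is
$P_i=\Phi(X_i)$. That of a false null is $P_j=a_j(X_j)$, where
$a_j:\RR\to[0,1]$ is nondecreasing. The supremum of the FDR over $\Sigma$, the
true-null set and the maps $a_j$ is $f_K(q)$. The supremum when all nulls are
true is $s_K(q)$. Equivalently, $s_K(q)$ is the supremum of $\PP\{S(P)\le q\}$,
where $S(p)=\min_rnp_{(r)}/r$ is the Simes function of $p\in[0,1]^n$.
Independent p-values give $s_K(q)\ge q$ \citep{Simes1986}.

We write true-null p-values as $\barPhi(T_i)$, with $T_i=-X_i$. An alternative
may be any monotone function of a standard normal variable that is jointly
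Gaussian with the others, since either sign of that variable can serve as its
latent coordinate. Constants and indicators of half-lines are admissible.

Put $\Lambda=-\log\barPhi$ and $\lambda=\Lambda'=\phi/\barPhi$. The hazard
rate $\lambda$ is increasing, and the Mills bounds give
\begin{equation}\label{eq:mills}
 x<\lambda(x)<x+\frac1x,\qquad
 \barPhi(x+w)\le e^{-xw}\,\barPhi(x),\qquad x>0,\ w\ge0.
\end{equation}
The letter $C$ denotes an absolute constant that may change from line to line.

\subsection{The worst-case FDR}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $K\ge1$ and $0<q<1$,
\[
 \log N-C(\log N)^{3/4}\le\frac{f_K(q)}q\le\log N+C,
 \qquad N=\min(K,1/q).
\]
\end{theorem}

The upper bound is Corollary~\ref{cor:upper}, and the lower bound is proved in
Section~\ref{sec:lower}. In the models used for the lower bound, all
correlations among the true nulls are nonnegative. The inflation comes
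entirely from their dependence with the alternatives.

\section{A dimension-free global-null benchmark}\label{sec:global}

The Simes inequality can fail for two negatively correlated one-sided tests
\citep{SamuelCahn1996}. The next result shows that such failures are of lower
order, however many tests there are.

\begin{theorem}\label{thm:simes}
There is an absolute constant $C$ such that
\[
 s_K(q)\le q+Cq^{11/10}\qquad\text{for all }K\ge1\text{ and }0<q<1.
\]
\end{theorem}

To describe the proof, consider the ratio of observed to expected exceedances,
\begin{equation}\label{eq:M}
 M_c=\frac1{K\barPhi(c)}\sum_{i=1}^K\one\{T_i\ge c\}.
\end{equation}
A Simes rejection implies $M_c\ge1/q$ for some $c\ge\barPhi^{-1}(q)$. Under
independence, $M_c$ is a martingale in $c$, and optional stopping gives the
bound $q$; see \citet{STS2004}. Under Gaussian dependence, integration by
parts writes the error in optional stopping as a sum over pairs of tests. Only
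negatively correlated pairs contribute with the wrong sign. For a pair with
correlation $-\rho$, the contribution at cutoffs near $c$ carries a weight of
order $\min\{\rho c^2,1/(\rho c^2)\}$. These weights are summable over
geometrically spaced cutoffs, uniformly in $\rho$. We therefore restart the
stopping argument on successive ranges of cutoffs. A separate estimate shows
that the ranges can be chosen so that $M_c$ is rarely large at their
endpoints. The details are in Appendix~\ref{app:simes}.

\begin{corollary}\label{cor:two-sided}
For every centered Gaussian vector $T$ with unit variances, the two-sided
p-values $P_i=2\barPhi(|T_i|)$ satisfy $\PP\{S(P)\le q\}\le q+Cq^{11/10}$.
\end{corollary}

\begin{proof}
If $r$ two-sided p-values are at most $rq/K$, then $r$ of the $2K$ one-sided
p-values of $(T,-T)$ are at most $rq/(2K)$. The probability is thus at most
$s_{2K}(q)$.
\end{proof}

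The FDR-linking argument of \citet{Su2018} transfers the bound to mixed
configurations.

\begin{corollary}\label{cor:upper}
For all $K\ge1$ and $0<q<1$, we have $f_K(q)\le q\{\log\min(K,1/q)+C\}$.
\end{corollary}

\begin{proof}
Let $Q$ be the vector of the $m_0$ true-null p-values. If $V\ge1$, then
$Q_{(V)}\le Rh$, so $S(Q)\le m_0Rh/V\le q/\FDP$. By Theorem~\ref{thm:simes},
\[
 \FDR\le q+\int_q^1\PP\{S(Q)\le q/x\}\dd x
 \le q+q\log(1/q)+10Cq.
\]
Also $\FDR\le qH_K\le q(1+\log K)$ by \citet{BY2001}.
\end{proof}

This proof makes no assumption on the alternatives. Theorem~\ref{thm:main}
therefore shows that, to first order, monotone alternatives are as harmful as
arbitrary ones.

\section{Sharp bounds in the mixed-null model}\label{sec:mixed}

Suppose the smallest true-null p-value is $u$ and is shared by $m$ hypotheses.
If BH stops at a rank close to $u/h$, the FDP is close to $mh/u$, and
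integration over $u$ produces a logarithm. To make BH stop there, we use
constant alternatives that bring many ranks close to being crossed. A much
smaller number of two-valued alternatives then decides which rank is crossed.

\subsection{Independent null blocks}

The simplest version gives an explicit bound when the dimension is
unrestricted.

\begin{proposition}\label{prop:blocks}
For every $0<q<1$ and $A>1$,
\[
 \sup_{K\ge1}f_K(q)\ge q(1-q)e^{-qA}(1+\log A).
\]
For $q<1/2$, this remains true if the alternative maps are restricted to
$a_j(x)=\Phi(\sigma_jx-\mu_j)$ with $\sigma_j,\mu_j>0$.
\end{proposition}

\begin{proof}
Fix integers $n\ge2$ and $J\ge1$. Take $m$ copies of each of $n$ independent
uniform true-null p-values $U_1,\ldots,U_n$. Put $r_{-1}=0$, $r_0=m+(n-1)J$
and $r_j=\lceil A^{j/J}r_0\rceil$, with $m$ so large that
$r_0<\cdots<r_J$. For each $i\le n$ and $0\le j<J$, take an alternative that
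equals zero if $U_i>r_jh$ and one otherwise. For $1\le j\le J$, take
$r_j-r_{j-1}-1$ alternatives equal to the constant $(r_j-1/2)h$. There are
$r_J-m$ alternatives, so $K=(n-1)m+r_J$.

Suppose that $r_{j-1}h<U_i\le r_jh$ for some $0\le j\le J$, and that the
remaining $n-1$ variables have order statistics
\begin{equation}\label{eq:others}
 U_{(k)}>(r_J+km)h,\qquad k=1,\ldots,n-1.
\end{equation}
Then $(n-1)J+j$ alternatives are zero. For a rank $r$ with $r_j\le r\le r_J$,
let $b$ be the largest index with $r_b\le r$. The number of p-values at most
$rh$ is
\[
 m+(n-1)J+j+(r_b-r_0-b)=r_b-(b-j).
\]
Thus $r_j$ is crossed and no rank in $(r_j,r_J]$ is. Crossing a rank $r>r_J$
would require $k\ge1$ further null blocks to be at most $rh$, with
$r\le r_J+km$. This contradicts \eqref{eq:others}. Hence $R=r_j$ and
$\FDP=m/r_j$.

Conditionally on exceeding $r_Jh$, the remaining variables are independent and
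uniform on $(r_Jh,1)$. The Simes test is exact under independence, so
\eqref{eq:others} has probability
\[
 (1-r_Jh)^{n-1}\left\{1-\frac{(n-1)mh}{1-r_Jh}\right\}=(1-q)(1-r_Jh)^{n-2}.
\]
The events for different $(i,j)$ are disjoint. Therefore
\[
 \FDR\ge nmh\,(1-q)(1-r_Jh)^{n-2}\sum_{j=0}^J\left(1-\frac{r_{j-1}}{r_j}\right).
\]
As $m\to\infty$, we have $mh\to q/(n+A-1)$ and $r_Jh\to qA/(n+A-1)$, and the
sum tends to $1+J(1-A^{-1/J})$. Now let $J\to\infty$ and $n\to\infty$.

If $q<1/2$, each alternative is an almost sure limit of maps of the restricted
form. Let $\sigma_j\downarrow0$ for a constant, and let $\sigma_j\to\infty$
with $\mu_j/\sigma_j$ fixed for a two-valued alternative. The limiting values
avoid the thresholds $h,\ldots,Kh$, so the FDR converges by dominated
convergence.
\end{proof}

The restricted maps are the p-values of $N(\mu_j,\sigma_j^2)$ statistics
referred to the standard normal distribution. At $q=0.05$, the choice $A=7$
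gives the bound $0.098$, compared with $0.081$ in \citet{Lei2026} for unit
variances. Taking $1/A=q\log(1/q)$ and using Corollary~\ref{cor:upper} gives,
as $q\downarrow0$,
\[
 \log(1/q)-\log\log(1/q)-o(1)\le\sup_{K\ge1}\frac{f_K(q)}q\le\log(1/q)+C.
\]

\subsection{Selecting the rejection rank}

In Proposition~\ref{prop:blocks}, every null block needs its own two-valued
alternatives, and almost all of them are always rejected. This makes the small
ranks unavailable. When $K$ is prescribed, we need far fewer such alternatives
than null blocks. The next lemma lets a count of half-line events select the
rejection rank. If other true nulls force a larger rank, the FDP is still
bounded below.

\begin{lemma}\label{lem:rank}
Let $\xi_1,\ldots,\xi_B$ be standard normal variables that are jointly
Gaussian with the true-null statistics, and let
$D=\sum_{b=1}^B\one\{\xi_b<z_b\}$ with $z_b\in[-\infty,\infty]$. Let
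$0\le d_0\le d_1\le B$ and $0<\delta<1$. Suppose the integers
$r_{d_0},\ldots,r_{d_1}$ satisfy $r_{d_0}\ge B/\delta$ and
$r_{d-1}\le(1-\delta)r_d$ for $d_0<d\le d_1$, and that there are at least
$2r_{d_1}$ false nulls. Then admissible alternatives can be chosen so that
\[
 \FDP\ge\min\left\{\frac m{m+r_D},\frac\delta{2B}\right\}
\]
whenever $d_0\le D\le d_1$ and at least $m$ true-null p-values are at most
$r_Dh$.
\end{lemma}

\begin{proof}
For $d_0\le d\le d_1$, put $\mu_d=\lfloor\delta r_d/B\rfloor$ and
$\gamma_d=r_d-d\mu_d$, and set $\mu_{d_0-1}=\gamma_{d_0-1}=0$. Then
$\mu_d\ge\delta r_d/(2B)$ and $(1-\delta)r_d\le\gamma_d\le r_d$, so both
sequences are nondecreasing. For each $d$, take $\gamma_d-\gamma_{d-1}$
alternatives equal to the constant $r_dh$. For each $d$ and $b$, take
$\mu_d-\mu_{d-1}$ alternatives that equal $r_dh$ if $\xi_b<z_b$ and one
otherwise. This uses $\gamma_{d_1}+B\mu_{d_1}\le2r_{d_1}$ false nulls. Set the
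others equal to one.

For a rank $r\ge r_{d_0}$, let $d$ be the largest index with $r_d\le r$. The
number of alternatives at most $rh$ is
\[
 \gamma_d+\mu_dD=r_d-\mu_d(d-D).
\]
Thus $r_D$ is crossed, $R\ge r_D$ and $V\ge m$. Apply the count with $r=R$. If
$d=D$, exactly $r_D$ alternatives are rejected, and $\FDP\ge m/(m+r_D)$. If
$d>D$, at most $r_d-\mu_d$ alternatives are rejected while $R\ge r_d$, so
$\FDP\ge\mu_d/r_d\ge\delta/(2B)$.
\end{proof}

\subsection{The sharp rate over dimensions and levels}\label{sec:lower}

We now choose true nulls whose largest statistic can be read from few
half-line events. They are indexed by words of length $k$ over an alphabet of
size $\nu$, and each statistic is a sum with one term for each letter. The
largest of the $\nu^k$ statistics is then a sum of $k$ maxima of $\nu$
variables. A common factor keeps the required precision independent of how
small $q$ is.

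\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $L=\log N$. By enlarging $C$, we may assume that $L$ exceeds any absolute
constant. Let
\[
 k=\lceil L^{1/4}\rceil,\qquad
 \nu=\bigl\lfloor e^{(L-L^{3/4})/k}\bigr\rfloor,\qquad n=\nu^k,\qquad
 m=\left\lfloor\Bigl(1-\frac1L\Bigr)\frac Kn\right\rfloor.
\]
Then $L-2L^{3/4}\le\log n\le L-L^{3/4}$, and $K/L\le K-mn\le2K/L$. Put
$t=\barPhi^{-1}(q)$, $\tau=\barPhi^{-1}(1/N)$ and $\sigma=\tau/t\le1$. We have
$\tau=\sqrt{2L}-o(1)$ and $L\le\tau^2\le2L$.

Let $Z_0$ and $Z_{l,j}$, for $l\le k$ and $j\le\nu$, be independent standard
normal variables. For each word $a\in\{1,\ldots,\nu\}^k$, take $m$ true nulls
with p-value $U_a=\barPhi(T_a)$, where
\[
 T_a=\sqrt{1-\sigma^2}\,Z_0+\frac\sigma{\sqrt k}\sum_{l=1}^kZ_{l,a_l}.
\]
Put $w=2\sqrt{\log L}$ and $\theta=\sqrt{2\log\nu}+w$. The difference
$\tau/\sqrt k-\sqrt{2\log\nu}$ is at least $L^{1/8}/2$, so
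$\tau/\sqrt k\ge\theta+w$. Define
\[
 W_0=\sqrt{1-\sigma^2}\,Z_0-(1-\sigma^2)t+\sigma\tau,\qquad
 W_{l,j}=\frac\sigma{\sqrt k}(Z_{l,j}-\theta).
\]
Then $T_a=v+W_0+\sum_lW_{l,a_l}$ for a constant $v$ that does not depend on
$a$. Let $G_a$ be the event that $W_0,W_{1,a_1},\ldots,W_{k,a_k}$ lie in
$[0,3\sigma\tau]$ and all other $W_{l,j}$ are negative. The events $G_a$ are
disjoint.

We first show that
\begin{equation}\label{eq:good}
 \PP(G_a\mid U_a=u)\ge1-1/L,\qquad q/N\le u\le q.
\end{equation}
By \eqref{eq:mills}, $x=\barPhi^{-1}(u)$ satisfies
$t\le x\le t+L/t\le t+\sigma\tau\le2t$. Given $T_a=x$,
\[
 Z_0=\sqrt{1-\sigma^2}\,x+\sigma\zeta_0,\qquad
 Z_{l,a_l}=\sigma x/\sqrt k+\zeta_l,
\]
where the $\zeta_l$ are centered normal with variance at most one. The other
$Z_{l,j}$ remain standard normal. Since $\tau\le\sigma x\le2\tau$ and
$w\le\tau$, the event $G_a$ occurs if $|\zeta_l|\le w$ for $0\le l\le k$ and
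the other $Z_{l,j}$ are below $\theta$. This fails with probability at most
$2(k+1)e^{-w^2/2}+k\nu e^{-\theta^2/2}\le(3k+2)L^{-2}$, which proves
\eqref{eq:good}.

We next recover $T_a$ from a count. Let $\Delta=1/(Lt)$ and
$J=\lceil6L^2\rceil$, so that $3\sigma\tau\le J\Delta$. Consider the
$B=J(1+k\nu)$ events $\{W<i\Delta\}$, where $1\le i\le J$ and $W$ runs through
$W_0$ and all $W_{l,j}$. Let $D$ be the number that occur. On $G_a$,
\[
 B-D=\lfloor W_0/\Delta\rfloor+\sum_{l=1}^k\lfloor W_{l,a_l}/\Delta\rfloor.
\]
With $x_d=v+(B-d)\Delta$, this gives $x_D\le T_a\le x_D+(k+1)\Delta$. If also
$q/N\le U_a\le q$, then $\lambda(T_a)\le3t$, and hence
\begin{equation}\label{eq:read}
 U_a\le\barPhi(x_D)\le e^{3(k+1)/L}U_a\le2U_a.
\end{equation}

Put $u_-=mBL^2h$ and $u_+=q/(8L)$. Then $u_-\ge q/N$. Since
$\log B\le2L^{3/4}$,
\[
 \log\frac{u_+}{u_-}\ge\log\frac n{8BL^3}\ge L-CL^{3/4}.
\]
Let $d_0,\ldots,d_1$ be the indices $d\in\{0,\ldots,B\}$ with
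$u_-\le\barPhi(x_d)\le2u_+$, and put $r_d=\lceil\barPhi(x_d)/h\rceil$. For
these indices $x_d\ge t$, so \eqref{eq:mills} gives
$r_{d-1}\le e^{-1/L}r_d+1$ when $d>d_0$. Moreover, $r_{d_0}\ge mBL^2$ and
$2r_{d_1}\le K/L$. Lemma~\ref{lem:rank} therefore applies with
$\delta=1/(2L)$.

On $G_a\cap\{u_-\le U_a\le u_+\}$, \eqref{eq:read} shows that
$d_0\le D\le d_1$ and $U_a\le r_Dh$. The first term of the minimum in the
lemma is at most $1/(BL^2)$, so it is the smaller one. Using \eqref{eq:read}
and $U_a/h\ge mBL^2$, we obtain on this event
\[
 \FDP\ge\frac m{m+r_D}\ge(1-CL^{-3/4})\frac{mh}{U_a}.
\]
Summing over the $n$ words and applying \eqref{eq:good} gives
\[
 \FDR\ge(1-CL^{-3/4})\,nmh\int_{u_-}^{u_+}\frac{\dd u}u\ge q(L-CL^{3/4}).
 \qedhere
\]
\end{proof}

\section{Separation from dimension seven onward}\label{sec:seven}

The mechanism of \citet[Proposition~6.1]{LyuWang2026}, applied to two pairs of
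tied nulls and two alternatives, gives an FDR of exactly $q$ in dimension six.
We add a fifth true null and let one alternative jump a second time, at a
point that matters only when this null is small. For this to work, the
statistic driving that alternative must be more strongly correlated with the
other pair than with the fifth null. This is impossible in rank one. The
correlations approach one at the scale of \citet{HuslerReiss1989}.

\begin{proposition}\label{prop:seven}
For every fixed $K\ge7$, we have $\liminf_{q\downarrow0}f_K(q)/q>1$.
\end{proposition}

\begin{proof}
Fix $\sigma\ge2\sqrt{\log K}$. Put $t=\barPhi^{-1}(h)$, $t'=\barPhi^{-1}(q)$
and $\beta=\sigma^2/t^2$. Take $q$ so small that $t'\ge t/2\ge1$ and
$\beta\le1/4$. By \eqref{eq:mills}, $t-t'\le2(\log K)/t\le\beta t/2$. Let
$T_1,T_2,T_3$ be standard normal with
\[
 \rho_{12}=1-\beta,\qquad\rho_{23}=1-2\beta,\qquad\rho_{13}=\rho_{12}\rho_{23}.
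\]
If $K>7$, add independent standard normal variables $T_4,\ldots,T_{K-4}$. With
$U_i=\barPhi(T_i)$, the $K-2$ true-null p-values are
$U_1,U_1,U_2,U_2,U_3,\ldots,U_{K-4}$. Put $\theta=(1-2\beta)t<t'$, and take the
monotone alternatives
\[
 A_1=\begin{cases}1,&U_1\le2h,\\4h,&U_1>2h,\end{cases}
 \qquad
 A_2=\begin{cases}1,&U_2\le2h,\\4h,&U_2>2h\text{ and }T_2>\theta,\\
 0,&T_2\le\theta.\end{cases}
\]

Let $E$ be the event that two of the $U_i$ are at most $q$, or that $U_1\le q$
and $T_2\le\theta$. All correlations between distinct $T_i$ are at most
$1-\beta$, so for $i\ne j$,
\[
 \PP(U_i\le q,\,U_j\le q)\le\PP(T_i+T_j\ge2t')
 \le\barPhi\{(1+\beta/4)t'\}\le qe^{-\sigma^2/16}.
\]
Given $T_1\ge t'$, the conditional mean of $T_2$ exceeds $\theta$ by at least
$\beta t/2$, and its conditional variance is at most $2\beta$. Thus
$\PP(U_1\le q,T_2\le\theta)\le qe^{-\sigma^2/16}$, and
$\PP(E)\le K^2qe^{-\sigma^2/16}$.

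Outside $E$, at most one $U_i$ is at most $q$, and false discoveries occur in
the following cases.
\begin{center}
\begin{tabular}{lllc}
\toprule
Index & Condition & Rejected p-values & $\FDP$\\
\midrule
$i=1,2$ & $U_i\le2h$ & $U_i,U_i$ & $1$\\
$i=1,2$ & $2h<U_i\le4h$ & $U_i,U_i,A_1,A_2$ & $1/2$\\
$i\ge3$ & $U_i\le h,\ T_2>\theta$ & $U_i$ & $1$\\
$i\ge3$ & $U_i\le2h,\ T_2\le\theta$ & $U_i,A_2$ & $1/2$\\
\bottomrule
\end{tabular}
\end{center}
Let $\Psi_i$ be the value in the last column when a condition for index $i$
holds, and zero otherwise. Then $\FDR\ge\sum_i\EE\Psi_i-K\PP(E)$. We have
$\EE\Psi_1=\EE\Psi_2=3h$, and $\EE\Psi_i=h$ for $i\ge4$ by independence.
Finally,
\[
 \EE\Psi_3=h+\frac12\int_h^{2h}p(u)\dd u-\frac12\int_0^hp(u)\dd u,
\]
where
\[
 p(u)=\PP(T_2\le\theta\mid U_3=u)
 =\Phi\left(\frac{\rho_{23}\{t-\barPhi^{-1}(u)\}}{\sqrt{1-\rho_{23}^2}}\right).
\]
This function is increasing, and $p(h)=1/2$. For $u\ge3h/2$, we have
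$t-\barPhi^{-1}(u)\ge\log(3/2)/\lambda(t)\ge1/(5t)$. Since $\rho_{23}\ge1/2$
and $1-\rho_{23}^2\le4\beta$, it follows that
$p(u)\ge\Phi\{1/(20\sigma)\}\ge1/2+1/(60\sigma)$. Hence
$\EE\Psi_3\ge h+h/(240\sigma)$, and
\[
 \frac{\FDR}q\ge1+\frac1{240K\sigma}-K^3e^{-\sigma^2/16}.
\]
The right-hand side exceeds one for a sufficiently large fixed $\sigma$.
\end{proof}

\begin{theorem}\label{thm:separation}
There exist $\delta>0$ and $q_0>0$ such that
\[
 f_K(q)\ge(1+\delta)s_K(q)\qquad\text{for all }K\ge7\text{ and }0<q\le q_0.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, there is $N_0$ such that $f_K(q)\ge2q$ whenever
$\min(K,1/q)\ge N_0$. Proposition~\ref{prop:seven} covers the finitely many
$K$ with $7\le K<N_0$. Thus $f_K(q)\ge(1+2\delta)q$ for some $\delta>0$, all
$K\ge7$ and all $q$ below a common threshold. By Theorem~\ref{thm:simes},
$s_K(q)/q\to1$ uniformly in $K$.
\end{proof}

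\section{Conclusion}

With Gaussian dependence and monotone alternatives, the worst-case FDR of BH
is asymptotic to $q\log\min(K,1/q)$, while the worst case under the global
null is asymptotic to $q$. Gaussian dependence therefore protects the Simes
test at small levels. For BH, it improves the harmonic bound to first order
only when the number of tests exceeds the reciprocal of the level.

Several questions remain. The comparison of $f_K$ with $s_K$ is open for
$K=4,5,6$. The constants in Theorems~\ref{thm:main} and~\ref{thm:simes} are
not optimized, and we do not claim that the exponents $3/4$ and $11/10$ are
sharp. The conjecture of \citet{Lei2026} also remains open.
Proposition~\ref{prop:blocks} shows that any proof of it must use the unit
variances of the false-null statistics, and not only their joint normality.

\section*{Statement on AI use}
This paper, including its proofs, was written by Claude, an AI model developed
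by Anthropic.

\appendix
\section{Proof of Theorem~\ref{thm:simes}}\label{app:simes}

All nulls are true in this appendix. Write $T_i=\langle u_i,Z\rangle$, where
$Z$ is a standard Gaussian vector and the $u_i$ are unit vectors. Put
$\rho_{ij}^-=\max(-\rho_{ij},0)$, and let $M_c$ be as in \eqref{eq:M}.

We use two classical facts. First, let $\xi$ be a standard normal linear
functional of a centered Gaussian vector, and let $E$ be the event that the
vector lies in a given symmetric convex set. Then $\PP(E\mid\xi=x)$ is even in
$x$ and nonincreasing in $|x|$ \citep{Anderson1955}. Second, if two jointly
Gaussian standard vectors have cross-covariance $\rho I$, then
square-integrable functions of them have correlation at most $|\rho|$
\citep{Gebelein1941}. This follows from the Hermite expansion in any
dimension.

\subsection{Two maximal inequalities}

Part (i) of the next lemma is the inequality of
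\citet[Theorem~2.1 and Corollary~2.2]{Wei2026} with weights and shifted
cutoffs, and we follow Wei's proof. Part (ii) bounds the expected number of
scales at which $M_c$ is large.

\begin{lemma}\label{lem:maximal}
{\rm(i)} Let $\xi_1,\ldots,\xi_n$ be jointly Gaussian standard normal
variables, and let $w_j,d_j\ge0$. For every $y>0$,
\[
 \PP\left\{\sup_{c\ge2}\sum_{j=1}^n
 \frac{w_j\one\{\xi_j\ge c+d_j\}}{\barPhi(c+d_j)}>y\right\}
 \le\frac{2e}y\sum_{j=1}^nw_j.
\]
{\rm(ii)} Let $c_k=2\cdot8^k$. For every $y\ge8e$, we have
$\sum_{k\ge0}\PP(M_{c_k}\ge y)\le24e/y$.
\end{lemma}

\begin{proof}
For $c\ge2$, define
\[
 \psi_c(x)=\frac{\{1+\Lambda(|x|)-\Lambda(c)\}_+}{2e\barPhi(c)}
 \ge\frac{\one\{x\ge c\}}{2e\barPhi(c)}.
\]
This function is even and convex. Since $2e\barPhi(c)<1$, a change of
variables shows that $\psi_c\phi$ is a probability density. A variable $X_c$
with this density satisfies $\Lambda(|X_c|)=\Lambda(c)-1+\Gamma$, where
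$\Gamma$ has density $we^{-w}$ on $(0,\infty)$. Thus $|X_c|$ is stochastically
increasing in $c$, and $c-1\le|X_c|\le c+\Gamma$ by \eqref{eq:mills}.

For nonnegative variables $F_0,\ldots,F_l$ and $z>0$, let
$E_k=\{F_0<z,\ldots,F_k<z\}$. Stopping at the first $k$ with $F_k\ge z$ gives
\begin{equation}\label{eq:stop}
 z\,\PP\Bigl(\max_kF_k\ge z\Bigr)
 \le\EE F_0+\sum_{k<l}\EE[\one_{E_k}(F_{k+1}-F_k)].
\end{equation}

For (i), take $z=y/(2e)$ and $F_k=\sum_jw_j\psi_{b_k+d_j}(\xi_j)$, where
$2\le b_0<\cdots<b_l$. Each $E_k$ is symmetric and convex. With
$\ell(x)=\PP(E_k\mid\xi_j=x)$, we have
$\EE[\one_{E_k}\psi_c(\xi_j)]=\EE\ell(X_c)$, which is nonincreasing in $c$.
The increments in \eqref{eq:stop} are therefore nonpositive. Refining the grid
and using the continuity of $\psi_c$ in $c$ proves (i).

For (ii), let $Z_0,Z_1,\ldots$ be the stationary Gaussian Markov chain of
copies of $Z$ in which $Z_j$ and $Z_k$ have cross-covariance $2^{-|j-k|}I$.
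Take $z=y/(2e)$ and $F_k=K^{-1}\sum_i\psi_{c_k}(\langle u_i,Z_k\rangle)$.
Again $E_k$ is symmetric and convex. Fix $i$, and put
$\ell(x)=\PP(E_k\mid\langle u_i,Z_k\rangle=x)$. By the Markov property and
reversibility, the contribution of $i$ to the $k$th increment is $K^{-1}$
times
\[
 \EE\ell\bigl(\tfrac12X_{c_{k+1}}+\tfrac{\sqrt3}2\zeta\bigr)-\EE\ell(X_{c_k}),
\]
where $\zeta$ is an independent standard normal variable. Since $\ell$ takes
values in $[0,1]$ and is nonincreasing in $|x|$, this difference is at most
\[
 \PP\bigl(4c_k-\tfrac12-|\zeta|<c_k+\Gamma\bigr)\le\frac6{5c_k}
\]
by Markov's inequality. These bounds sum to less than one, so
\eqref{eq:stop} gives $\PP(\max_kF_k\ge z)\le2/z=4e/y$.

Let $n_l$ be the number of $k\le l$ for which $M_{c_k}$, evaluated at $Z_k$,
is at least $y$. We have shown that $\PP(n_l\ge1)\le4e/y\le1/2$. Put
$p_k=\PP(M_{c_k}\ge y)$ and $\mu=\sum_{k\le l}p_k=\EE n_l$. Gebelein's
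inequality gives
$\operatorname{Var}(n_l)\le\sum_{j,k}2^{-|j-k|}\sqrt{p_jp_k}\le3\mu$. By the
Cauchy--Schwarz inequality, $\PP(n_l\ge1)\ge\mu/(\mu+3)$. Hence
$\mu\le24e/y$, and we let $l\to\infty$.
\end{proof}

\subsection{One range of cutoffs}

Fix $0<\eps\le1/2$ and $y\ge1$. We smooth the count by setting
\[
 g(w)=\min\{1,w_+/\eps\},\qquad
 Y_c=\frac1{K\barPhi(c)}\sum_{i=1}^Kg\{\Lambda(T_i)-\Lambda(c)\}.
\]
Then
\begin{equation}\label{eq:smooth}
 Y_c\le M_c\le e^\eps Y_{\tilde c},\qquad\text{where }
 \Lambda(\tilde c)=\Lambda(c)-\eps.
\end{equation}
We also smooth the level by setting
\[
 \kappa(s)=\min\bigl\{1,\eps^{-1}\log_+(s/y)\bigr\}^2,\qquad
 \Theta(x)=\int_0^x\{1-\kappa(s)\}\dd s.
\]
Thus $\kappa$ increases from zero at $y$ to one at $ye^\eps$.

\begin{lemma}\label{lem:range}
Let $2\le\alpha<\beta$. Put $Y_c^*=\max_{\alpha\le b\le c}Y_b$ and
$p=\EE\kappa(Y_\beta^*)$. Let
\[
 w_{ij}=\min\left\{1,\ \rho_{ij}^-\beta^2,\ \frac1{\rho_{ij}^-\alpha^2}\right\},
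 \qquad W=\frac1{K^2}\sum_{i,j}w_{ij},
\]
with $w_{ij}=0$ if $\rho_{ij}\ge0$. Then
\[
 (1-\eps)yp\le\EE\Theta(Y_\alpha)-\EE\Theta(Y_\beta)+y\,\PP(M_\beta\ge\eps y)
 +\frac{C\log(\beta/\alpha)}{\eps^2\sqrt y}\,(yp+W).
\]
\end{lemma}

\begin{proof}
The function $Y_c$ is bounded and Lipschitz in $(c,Z)$ for
$\alpha\le c\le\beta$. The same is true of $Y_c^*$ and of
$\chi_c=1-\kappa(Y_c^*)$. Following \citet{AzemaYor1979}, consider
\[
 \Theta(Y_c)+\int_{Y_c}^{Y_c^*}(s-Y_c)\kappa'(s)\dd s
 =Y_c\chi_c+\int_0^{Y_c^*}s\kappa'(s)\dd s.
\]
Since $Y_c^*$ increases only when $Y_c=Y_c^*$, the right-hand side has
derivative $\chi_c\,\partial_cY_c$ for almost every $c$. Therefore
\[
 \int_{Y_\beta}^{Y_\beta^*}(s-Y_\beta)\kappa'(s)\dd s
 =\Theta(Y_\alpha)-\Theta(Y_\beta)+\int_\alpha^\beta\chi_c\,\partial_cY_c\dd c.
\]
The left-hand side is nonnegative, and it is at least
$(1-\eps)y\kappa(Y_\beta^*)$ when $M_\beta<\eps y$. It thus suffices to prove
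that, for $\alpha<c<\beta$,
\begin{equation}\label{eq:drift}
 \EE[\chi_c\,\partial_cY_c]\le\frac C{\eps^2c\sqrt y}\,(yp+W).
\end{equation}

Fix $c$. Write $g_i$ and $g_i'$ for the values of $g$ and $g'$ at
$\Lambda(T_i)-\Lambda(c)$, and $\partial_i$ for the derivative in $Z$ along
$u_i$. We have
\[
 \partial_cY_c=\frac{\lambda(c)}{K\barPhi(c)}\sum_i(g_i-g_i'),\qquad
 (g_i-g_i')\phi(T_i)=-\partial_i\{g_i\barPhi(T_i)\}.
\]
Integrate by parts along $u_i$. Since $g_i$ vanishes unless $T_i\ge c$, in
which case $\lambda(T_i)\ge\lambda(c)$,
\begin{equation}\label{eq:parts}
 \EE[\chi_c\,\partial_cY_c]
 =\frac{\lambda(c)}{K\barPhi(c)}\sum_i
  \EE\left[\frac{g_i\,\partial_i\chi_c}{\lambda(T_i)}\right]
 \le\frac1{K\barPhi(c)}\sum_i\EE[g_i(\partial_i\chi_c)_+].
\end{equation}

We next bound $\partial_i\chi_c$ for a fixed $i$. At a given value of $Z$,
choose $b\in[\alpha,c]$ with $Y_b=Y_c^*$. As $Z$ moves along $u_i$, the
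maximum $Y_c^*$ decreases no faster than $Y_b$. The $j$th term $g$ in $Y_b$
can decrease only if $\rho_{ij}<0$ and $0\le\Lambda(T_j)-\Lambda(b)\le\eps$.
In that case $b\le T_j\le b+\eps/b$, and its rate of decrease is at most
$\rho_{ij}^-\lambda(T_j)/\eps\le2b\rho_{ij}^-/\eps$. The left derivative of
$\kappa$ is $2\sqrt{\kappa(s)}/(\eps s)$ on $(y,ye^\eps]$ and zero elsewhere.
With $E=\{Y_c^*\le ye^\eps\}$, it follows that almost everywhere
\begin{equation}\label{eq:direction}
 \partial_i\chi_c\le\frac{4\sqrt{\kappa(Y_c^*)}\,\one_E}{\eps^2c}\cdot\frac{D_b}y,
 \qquad
 D_b=\frac1{K\barPhi(b)}\sum_j\rho_{ij}^-bc\,\one\{T_j\ge b\}.
\end{equation}

Only indices $j$ with $\rho_{ij}<0$ enter $D_b$. For these, write
$T_j=\rho_{ij}T_i+(1-\rho_{ij}^2)^{1/2}\xi_j$, where the $\xi_j$ are jointly
Gaussian, standard normal and independent of $T_i$. If $\rho_{ij}=-1$, take
$\xi_j$ to be a new independent variable. On $\{T_i\ge c\}$, the inequality
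$T_j\ge b$ implies $\xi_j\ge b+\rho_{ij}^-c$. Put $a_j=\rho_{ij}^-bc$. By
\eqref{eq:mills}, $\barPhi(b+\rho_{ij}^-c)\le e^{-a_j}\barPhi(b)$. Moreover,
$(e^{a_j/2}-1)e^{-a_j}\le\min\{1,a_j,1/a_j\}\le w_{ij}$. Hence, on
$\{T_i\ge c\}$ and for every $b\in[\alpha,c]$,
\begin{equation}\label{eq:residual}
 \frac1{K\barPhi(b)}\sum_j(e^{a_j/2}-1)\one\{T_j\ge b\}
 \le G_b:=\frac1K\sum_j
 \frac{w_{ij}\one\{\xi_j\ge b+\rho_{ij}^-c\}}{\barPhi(b+\rho_{ij}^-c)}.
\end{equation}
Put $G^*=\sup_{b\ge\alpha}G_b$ and $W_i=K^{-1}\sum_jw_{ij}$. Both $G_\alpha$
and $G^*$ are independent of $T_i$. We have $\EE G_\alpha=W_i$, and
Lemma~\ref{lem:maximal}(i) gives
\begin{equation}\label{eq:logsquare}
 \EE\log^2(1+G^*/y)
 \le\int_0^\infty\frac{2\log(1+x)}{1+x}\,\frac{2eW_i}{xy}\dd x\le\frac{CW_i}y.
\end{equation}

We now bound $D_b$ at the maximizer, on $E\cap\{T_i\ge c\}$. Suppose first that
$\Lambda(b)\ge\Lambda(\alpha)+\eps$. Then \eqref{eq:smooth} gives
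$M_b\le e^\eps Y_c^*\le3y$. The weights $\one\{T_j\ge b\}/\{3yK\barPhi(b)\}$
thus sum to at most one. Place them at the points $a_j$, and place the
remaining mass at zero. Jensen's inequality for $a\mapsto e^{a/2}$ and
\eqref{eq:residual} give
\[
 D_b/y\le6\log(1+G^*/y).
\]
Suppose instead that $\Lambda(b)<\Lambda(\alpha)+\eps$. Then $b\le2\alpha$ and
$\barPhi(b)\ge\barPhi(\alpha)/2$. Since $a\le2(e^{a/2}-1)$, applying
\eqref{eq:residual} at $\alpha$ gives $D_b\le4D_\alpha\le8G_\alpha$.

Insert these two bounds in \eqref{eq:direction}, and use
$\sqrt\kappa\,x\le y^{-1/2}\kappa+y^{1/2}x^2$. On $\{T_i\ge c\}$,
\[
 (\partial_i\chi_c)_+\le\frac C{\eps^2c}
 \left\{\frac{\kappa(Y_c^*)\one_E}{\sqrt y}
 +\sqrt y\,\log^2(1+G^*/y)+\frac{G_\alpha}y\right\}.
\]
Substitute this in \eqref{eq:parts}. For the first term, the sum over $i$
produces
\[
 \EE[Y_c\,\kappa(Y_c^*)\one_E]\le e^\eps yp.
\]
For the other two, use independence from $T_i$, the bound
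$\EE g_i\le\barPhi(c)$, and \eqref{eq:logsquare}. After averaging over $i$,
they contribute at most $CW/\sqrt y$ inside the braces. This proves
\eqref{eq:drift}.
\end{proof}

\subsection{Summing over the ranges}

By enlarging $C$, we may assume that $q$ is below any fixed positive
threshold. Put
\[
 \eps=q^{1/10},\qquad y=e^{-2\eps}/q,\qquad n=\lceil\eps^{-2}\rceil.
\]
Then $\eps y\ge8e$. By Lemma~\ref{lem:maximal}(ii), there is
$k_0\in\{1,\ldots,n\}$ such that the cutoffs $\beta_l=2\cdot8^{k_0+(l-1)n}$,
$l\ge1$, satisfy
\[
 y\sum_{l\ge1}\PP(M_{\beta_l}\ge\eps y)\le\frac{24e}{n\eps}\le24e\eps.
\]
Set $\beta_0=2$. Every ratio $\beta_l/\beta_{l-1}$ lies in $[8,8^n]$. Apply
Lemma~\ref{lem:range} to finitely many consecutive ranges
$[\beta_{l-1},\beta_l]$, $l\ge1$, that cover $[2,\barPhi^{-1}(h)]$. Write
$p^{(l)}$ and $W^{(l)}$ for the corresponding quantities.

For any $\rho>0$, the numbers $x_l=\rho\beta_l^2$ grow by a factor of at least
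$64$ at each step, so
\[
 \sum_l\min\{1,x_l,1/x_{l-1}\}\le4.
\]
Indeed, the terms with $x_l\le1$ and those with $x_{l-1}\ge1$ are each bounded
by a geometric series, and there is at most one other term. Hence
$\sum_lW^{(l)}\le4$. The terms involving $\Theta$ telescope to at most
$\EE\Theta(Y_2)\le\EE M_2=1$. Finally,
\[
 \frac{\log(\beta_l/\beta_{l-1})}{\eps^2\sqrt y}\le C\eps^{-4}q^{1/2}=C\eps.
\]
Summing the inequalities of Lemma~\ref{lem:range} therefore gives
\[
 (1-C\eps)\,y\sum_lp^{(l)}\le1+C\eps.
\]

If the Simes test rejects, then $M_c\ge1/q$ for some $c$ between
$\barPhi^{-1}(q)$ and $\barPhi^{-1}(h)$. By \eqref{eq:smooth},
$Y_{\tilde c}\ge ye^\eps$, and $2\le\tilde c\le\barPhi^{-1}(h)$ because $q$ is
small. Thus $\kappa$ equals one at the maximum of $Y$ over one of the ranges.
It follows that
\[
 \PP\{S(P)\le q\}\le\sum_lp^{(l)}\le\frac{1+C\eps}y\le q+Cq^{11/10}.
\]
No constant depends on $K$ or $\Sigma$, which completes the proof. \qed

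\end{document}
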